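\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\CZ}{\operatorname{CZ}}

\begin{document}
\title{Locality of spectral invariants beyond symplectically aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ganor and Tanny proved that the spectral invariant of a Hamiltonian supported in a suitable incompressible domain is the same in all symplectically aspherical ambient manifolds. We extend this to closed semipositive manifolds and to arbitrary Liouville domains: locality holds whenever the spectral norm of the Hamiltonian is smaller than the area of the genus zero holomorphic curves in the complement of the domain. This threshold is sharp. In every dimension other than four we determine the manifolds in which locality holds for all star-shaped domains, and those in which it holds for all convex domains. For a standard ball in $\CP^n$, it holds exactly when the capacity is at most half the area of a line.
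\end{abstract}

\tableofcontents

\section{Introduction and results.}
A Hamiltonian supported in a domain $U$ of a closed symplectic manifold $M$ has trivial dynamics outside of $U$. Its spectral invariant, however, is defined by counting Floer trajectories, and these are free to travel through all of $M$. Ganor and Tanny \cite[Theorem 1]{GT} showed that the invariant nevertheless does not depend on $M$, provided that $M$ is symplectically aspherical and $U$ has a contact type boundary and satisfies an incompressibility condition. They also showed that this \emph{locality} fails for a large disk in the sphere and for a contractible annulus in the torus.

In this paper we find a common cause for these two failures, and we show that locality holds in its absence. In both examples the complement of $U$ contains a holomorphic disk whose area is small compared to the Hamiltonian. The size of the Hamiltonian should be measured here by its spectral norm, which is bounded for many domains. As a result we obtain statements about \emph{all} Hamiltonians supported in such domains, even in manifolds that are full of holomorphic spheres.

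\subsection{Results.}
Throughout, $(M^{2n},\omega)$ is closed, connected and \emph{semipositive}: no $A\in\pi_2(M)$ has $\omega(A)>0$ and $3-n\le c_1(A)<0$. This covers monotone and Calabi--Yau manifolds, those with $\omega|_{\pi_2(M)}=0$, and all manifolds of dimension at most six. Coefficients are in $\Z_2$.

Domains are compact and possibly disconnected, and ``supported in $U$'' means supported in the interior. The boundary $\partial U$ is of \emph{contact type} if there is an outward pointing Liouville vector field near it. This gives a collar $\partial U\times(1-\eta,1+\eta)$ on which $\omega=d(r\alpha)$ and $\partial U=\{r=1\}$. We write $U_\rho$ for the domain bounded by $\{r=\rho\}$. If the vector field extends over $U$, then $U$ is a \emph{Liouville domain}. A subset is \emph{incompressible} if the fundamental group of each of its components injects into $\pi_1(M)$.

\begin{defin}
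A domain $U\subsetneq M$ with a contact type boundary is \emph{admissible} if each of its components $U^i$ either is a Liouville domain, or has an incompressible boundary and satisfies $\omega|_{\pi_2(U^i)}=0$.
\end{defin}

No condition is imposed on the embedding of the Liouville components. When $M$ is aspherical and these components are incompressible, we get the \emph{CIB domains} of \cite{GT}.

For a Hamiltonian $F$ supported in $U$, let $c_M(F)$ be its spectral invariant with respect to $[M]$. Let $c_U(F)$ be the invariant with respect to $[U,\partial U]$, computed in the completion $\widehat U=U\cup(\partial U\times[1,\infty))$. The latter makes no reference to $M$. Set $\bar F(x,t)=-F(x,-t)$, and define the \emph{spectral norms}
\[
\gamma_M(F)=c_M(F)+c_M(\bar F),\qquad \gamma_U(F)=c_U(F)+c_U(\bar F).
\]

\subsubsection{Locality below a threshold.}
A compatible almost complex structure is \emph{cylindrical} on a collar if it is invariant under the Liouville flow, preserves $\ker\alpha\subset T\partial U$, and maps $r\partial_r$ to a positive constant multiple of the Reeb vector field.

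\begin{defin}
Let $J$ be $\omega$-compatible and cylindrical near $\partial U$. An \emph{exterior curve} is a proper $J$-holomorphic map $u:\Sigma\to M\setminus U$, where $\Sigma$ is a connected non-compact Riemann surface of genus zero, such that every loop in $\Sigma$ becomes contractible in $M$. Let $\hbar(J)$ be the infimum of the areas of exterior curves, with $\inf\emptyset=\infty$, and set
\[
\hbar(M,U):=\sup_J\hbar(J).
\]
\end{defin}

\begin{thm}\label{thm:main}
Let $U\subset M$ be an admissible domain and let $F:M\times S^1\to\R$ be supported in $U$. If $\gamma_U(F)<\hbar(M,U)$, then
\[
c_M(F)=c_U(F)\quad\text{and}\quad\gamma_M(F)=\gamma_U(F).
\]
\end{thm}

The number $\hbar(M,U)$ is always positive, and it is infinite for CIB domains when $\omega|_{\pi_2(M)}=0$ (Lemma~\ref{lem:hbar}). Thus Theorem~\ref{thm:main} contains \cite[Theorem 1]{GT}, whose assertion about the point class follows by Poincar\'e duality. It also removes the assumption $c_1|_{\pi_2(M)}=0$ made there. The threshold is sharp: in every dimension, the theorem becomes false if $\hbar$ is replaced by $C\hbar$ with $C>1$, see Section~\ref{subsec:CPn}.

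\subsubsection{Star-shaped and convex domains.}
We say that \emph{locality holds for $U\subset M$} if $c_M(F)=c_U(F)$ for all $F$ supported in $U$. Star-shaped domains in $\R^{2n}$, and convex ones in particular, are assumed to have a smooth boundary transverse to the radial vector field. Their completion is $\R^{2n}$, so we write $c_U=c_{\R^{2n}}$.

\begin{thm}\label{thm:class}
Suppose that $\dim M\neq4$.
\begin{enumerate}
\item Locality holds for every symplectically embedded star-shaped domain if and only if $\omega|_{\pi_2(M)}=0$.
\item Locality holds for every symplectically embedded convex domain if and only if there is no $A\in\pi_2(M)$ with $\omega(A)>0$ and $c_1(A)>0$.
\end{enumerate}
The ``if'' parts hold in dimension four as well, and for disjoint unions of such domains.
\end{thm}

For example, in a quintic threefold locality holds for all convex domains, of any size, and fails for some star-shaped domain. The invariant $c_U$ of a disjoint union is the maximum over the components. Hence the second item also extends the max formula of \cite{HLS} to disjoint convex domains in Calabi--Yau and semipositive negatively monotone manifolds.

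In dimension four we prove failure of locality only when $M$ contains an embedded symplectic sphere (Proposition~\ref{pro:sphere}). We do not decide the ``only if'' parts there.

\subsubsection{Balls.}
Let $B(a)=\{\pi|z|^2\le a\}\subset\C^n$. Normalize $\CP^n$ so that a line has area $1$. The complement of a hyperplane is then $\Int B(1)$, which gives a \emph{standard ball} $B(a)\subset\CP^n$ for each $a<1$. Alizadeh, Atallah and Cant \cite[Section 1.6]{AAC} asked when the spectral norms in $\CP^n$ and in $\R^{2n}$ agree on such a ball. They showed that they differ for $a$ close to $1$, and left the question open even for small balls. The first item below answers it.

\begin{thm}\label{thm:balls}
\begin{enumerate}
\item If $a\le\frac12$, then locality holds for the standard ball $B(a)\subset\CP^n$. If $a>\frac12$, then some $F$ supported in $B(a)$ has $c_{\CP^n}(F)<c_{\R^{2n}}(F)$ and $\gamma_{\CP^n}(F)<\gamma_{\R^{2n}}(F)$.
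\item If $n\geq 2$ and $\omega=\kappa c_1$ on $\pi_2(M)$ with $\kappa>0$, then locality holds for every embedding of $B(a)$ with $a\le\kappa$.
\item If $\dim M=4$ and $M$ is not a blow-up of a rational or ruled surface, then locality holds for every embedded ball.
\end{enumerate}
\end{thm}

Finally, Example~\ref{exa:contact} shows that the contact type assumption cannot be dropped from Theorem~\ref{thm:main}, or from \cite[Theorem 1]{GT}, even for a union of two smooth balls in a torus.

\subsection{The main tool: Barricades below an energy level.}
The barricades of \cite{GT} prevent Floer trajectories from entering $U$. In our setting this can be achieved only for trajectories of energy less than $\hbar$. That alone is not enough, since the maps identifying Floer homology with the homology of $M$ involve energies as large as the Hofer norm of $F$.

We therefore use a second filtration, called the \emph{weight}, which measures area outside of $U$. It is monotone along all solutions, whatever their energy, and it allows us to recognize the local fundamental class inside the global one. With both filtrations at hand we push a representative of $[M]$ down to the level $c_U(F)$. This proves $c_M\le c_U$, hence $\gamma_M\le\gamma_U$. By an inequality of Kislev and Shelukhin, the boundary depth of $F$ in $M$ is then less than $\hbar$, and this forces the opposite inequality.

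\subsection{Related works.}
Besides \cite{GT} and \cite{AAC}, the closest results on non-aspherical manifolds concern bounds on spectral invariants. These include the max inequalities of Tanny \cite{Ta} and Buhovsky--Tanny \cite{BT}, and the estimates of spectral capacities by Ishikawa \cite{Is} and Alizadeh--Deshmukh \cite{AD}. By \cite[Theorem 1.7]{AD}, the spectral capacity of $B(a)\subset\CP^n$ has its Euclidean value for $a<n/(n+1)$. Theorem~\ref{thm:balls} shows that for $n\ge2$ the individual invariants cease to be local earlier.

Locality of relative symplectic cohomology, and obstructions to it, were studied by Groman--Varolgunes \cite{GV} and Groman \cite{Gr}. Chekanov and Schlenk \cite{CS} studied the displacement energy of product tori in Darboux charts.

Several of our tools are borrowed. Working below the area of holomorphic curves goes back to Chekanov \cite{Ch}. The monotonicity of the weight is a form of the integrated maximum principle of Abouzaid--Seidel \cite{AS}, and similar filtrations appear in Borman--Sheridan--Varolgunes \cite{BSV} and in \cite{Gr}. The bound on the boundary depth is from \cite{KS}.

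\subsection*{Structure of the paper.}
Section~\ref{sec:prelim} fixes conventions. In Section~\ref{sec:barricade} we compare the Floer complexes in $M$ and in $\widehat U$, and in Section~\ref{sec:locality} we prove Theorem~\ref{thm:main}. The positive parts of Theorems~\ref{thm:class} and \ref{thm:balls} are proved in Section~\ref{sec:hbar}, and the negative parts in Section~\ref{sec:failure}.

\section{Preliminaries from Floer theory.}\label{sec:prelim}

\subsection{Closed manifolds.}
We refer to \cite{HS,MS} and use the signs of \cite{GT}. Thus $\omega(X_H,\cdot)=-dH$, and a contractible loop $x$ with a capping disk $\bar x$ has action
\[
\cA_H(x,\bar x)=\int_0^1H(x(t),t)\,dt-\int\bar x^*\omega .
\]
Cappings of equal area are identified. The complex $CF(H)$ consists of sums of capped $1$-periodic orbits with finitely many terms above any given action. The \emph{level} $\ell(z)$ of a chain is the largest action of its terms. The differential counts rigid solutions of
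\begin{equation}\label{eq:FE}
\partial_su+J(\partial_tu-X_H)=0 ,
\end{equation}
with input at $s=-\infty$. The energy of a solution is the drop in action.

The class $[M]$ is represented by a cycle $e$ that counts rigid \emph{planes}. These are finite energy solutions of (\ref{eq:FE}) for a perturbation of the Hamiltonian $\chi(s)H$, where $\chi$ is non-decreasing, $\chi=0$ for $s\le0$ and $\chi=1$ for $s\ge1$. The number $c_M(H)$ is the infimum of the levels of cycles homologous to $e$.

The functional $c_M$ is monotone and $1$-Lipschitz in the uniform norm, and $c_M(0)=0$. It equals $\max H$ for $C^2$-small autonomous $H$. It also satisfies the energy-capacity inequality: $c_M(F)$ is at most the displacement energy of the support of $F$ \cite{Us}.

The \emph{boundary depth} $\beta(H)$ is the infimum of all $b\geq 0$ such that every boundary $z$ has a primitive of level at most $\ell(z)+b$.

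\subsection{Completions.}
We refer to \cite{FS} and \cite[Section 2.1]{AAC}. Let $F$ be supported in an admissible domain $U$. By a \emph{small perturbation} of $F$ in $\widehat U$ we mean a non-degenerate Hamiltonian $H_U$ that is uniformly close to $F$ on $U$, and is affine in $r$ with a small negative slope near $\partial U$ and beyond.

Its complex $(C_U,\partial_U)$ is generated by \emph{all} $1$-periodic orbits in the Liouville components, and by the contractible ones in the other components. The action $a(x)$ is defined using the Liouville form in the first case, and using cappings in $U$ in the second. The complex is a direct sum over free homotopy classes of loops in $U$, and its homology is $H_*(U,\partial U)$. The count of planes gives a cycle $e_U$ representing $[U,\partial U]$. The invariant $c_U(F)$ is the limit of the minimal level of this class as the perturbation shrinks.

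Replacing $U$ by $U_\rho$, $\rho>1$, does not change $c_U(F)$, so $c_U$ is defined for all compactly supported Hamiltonians on $\widehat U$. It is monotone, continuous, takes values in the set of actions of contractible orbits, and equals $\max F$ for $C^2$-small autonomous $F$. Moreover, $\gamma_U(F)>0$ unless the time-one map of $F$ is the identity.

Suppose that $F$ is autonomous and that $\sigma F$ has no non-constant contractible $1$-periodic orbits for $0<\sigma\le1$. Then $c_U(\sigma F)/\sigma$ is a critical value of $F$ depending continuously on $\sigma$. By Sard's theorem it is constant, so
\begin{equation}\label{eq:slow}
c_U(F)=\max F .
\end{equation}
Every compactly supported Hamiltonian is bounded from below by such a function with maximum zero: take a negative constant on a large $U_\rho$, and let it rise slowly to $0$ as a function of $r$. Therefore $c_U\ge0$.

We will also use the following result \cite[Theorem 1.1]{AAC}:
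\begin{equation}\label{eq:AAC}
\gamma_{\R^{2n}}(F)\le a\quad\text{for every $F$ supported in }B(a).
\end{equation}
The inequality is in fact strict, since $F$ is also supported in a smaller ball.

\subsection{Boundary depth and the spectral norm.}
The next lemma is due to Kislev and Shelukhin \cite{KS}; see also \cite{AL} for semipositive manifolds. We recall the argument, as we need it for non-contractible orbits too.

\begin{lemma}\label{lem:KS}
\begin{enumerate}
\item Every non-degenerate $H$ on $M$ satisfies $\beta(H)\le\gamma_M(H)$.
\item Let $F$ be supported in $U$ and let $\epsilon>0$. For every sufficiently small perturbation $H_U$ of $F$ we have $\beta(H_U)<\gamma_U(F)+\epsilon$, and every homology class of $C_U$ has a representative of level at most $c_U(F)+\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
We suppress arbitrarily small shifts of the action. The pair of pants product $HF^s(H)\otimes HF^t(G)\to HF^{s+t}(H\#G)$ is associative, and the fundamental class is its unit. Choose classes $e_H\in HF^{c(H)}(H)$ and $e_{\bar H}\in HF^{c(\bar H)}(\bar H)$ representing the unit, and consider
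\[
HF^t(H)\xrightarrow{\ \cdot e_{\bar H}\ }HF^{t+c(\bar H)}(0)\xrightarrow{\ \cdot e_H\ }HF^{t+\gamma(H)}(H).
\]
The filtered homology of the zero Hamiltonian injects into its total homology. So $e_{\bar H}\cdot e_H$ is the unit in $HF^{\gamma(H)}(0)$, and the composition is the map induced by the inclusion. For the same reason, the first map kills every class that vanishes in the total homology. Hence $\beta\le\gamma$.

In $\widehat U$, these maps preserve the free homotopy class, and changing a small negative slope outside of the region containing the orbits does not change the complex. The argument therefore applies to all of $C_U$. Finally, every class has level $0$ for the zero Hamiltonian, and multiplying by $e_H$ represents it at the level $c(H)$.
\end{proof}

\section{Barricades below an energy level.}\label{sec:barricade}
In this section we fix an admissible domain $U$, a Hamiltonian $F$ supported in it, a number $0<E<\hbar(M,U)$, and a structure $J$ with $\hbar(J)>E$.

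\subsection{The model Hamiltonian and the weight.}
Choose $r_0<r_1<r_2<1$ such that $F$ is supported in $U_{r_0}$ and $J$ is cylindrical near $\{r_0\le r\le1\}$. For a small $\delta>0$, let $H^\flat$ be a Hamiltonian on $M$, uniformly close to $F$, such that:
\begin{itemize}
\item its $1$-periodic orbits in $U_{r_0}$, which we call \emph{inner}, are non-degenerate;
\item $H^\flat=-\delta(r-r_1)$ near $\{r_0\le r\le r_2\}$;
\item outside of $U_{r_2}$ it is $\delta$ times a fixed non-increasing function of $r$, and it is constant near the closure of $M\setminus U$.
\end{itemize}
For small $\delta$, all other $1$-periodic orbits are constant. Extending $H^\flat|_{U_{r_2}}$ affinely and $J|_U$ cylindrically gives a pair $(H_U,J)$ on $\widehat U$, and $H_U$ is a small perturbation of $F$.

We choose $H^\flat$ generically in $\Int U_{r_0}$, and in the equation for planes we add a generic Hamiltonian term supported in $\Int U_{r_0}$ and in $0\le s\le1$. Then all cylinders and planes in $\widehat U$ are regular \cite{FHS}. We use the same term for planes in $M$.

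Let $g(r)$ be a smooth function with $g=0$ for $r\le r_1$, $g'>0$ for $r>r_1$, and $g=r$ near $\{r\ge r_2\}$. Let $H$ be either $H^\flat$, or $H^\flat$ plus a small autonomous function supported outside of $U_{r_2}$. Define
\[
(\tom,\widetilde H)=\begin{cases}(0,\,0)&\text{on }U_{r_1},\\
(d(g\alpha),\,-\delta g)&\text{on }\{r_1\le r\le r_2\},\\
(\omega,\,H-\delta r_1)&\text{outside of }U_{r_2}.\end{cases}
\]
Then $\tom$ is closed and $\tom(X_H,\cdot)=-d\widetilde H$. Outside of $U_{r_1}$ we have $\widetilde H<0$, and $\tom(v,Jv)>0$ for $v\ne0$. The \emph{weight} of a capped loop is
\[
w(x,\bar x):=\int_0^1\widetilde H(x(t))\,dt-\int\bar x^*\tom .
\]

\begin{lemma}\label{lem:split}
The forms $\omega$ and $\tom$ agree on $\pi_2(M)$. If $x$ is an inner orbit that is contractible in $M$, then $x$ is a generator of $C_U$ and $\cA_H(x,\bar x)=w(x,\bar x)+a(x)$. If $x$ is a constant orbit outside of $U_{r_2}$, then $\cA_H(x,\bar x)=w(x,\bar x)+\delta r_1$.
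\end{lemma}
\begin{proof}
Write $\omega-\tom=\sum\omega_i$, where $\omega_i$ is closed and supported in the interior of the component $U^i$. If $U^i$ has a Liouville form $\lambda$, then $\omega_i=d(\lambda-g\alpha)$, and the primitive extends by zero to $M$.

Otherwise, take a sphere, or a capping of an inner orbit $x$, transverse to $\partial U^i$. The circles in which it meets $\partial U^i$ are contractible in $M$, hence bound disks in $\partial U^i$. These disks complete the part lying in $U^i$ to a union of spheres in $U^i$ and, if $x\subset U^i$, one capping of $x$ in $U^i$. On $U^i$ the form $\tom$ has the primitive $g\alpha$, which vanishes along $x$. So the spheres contribute zero to the integral of $\omega_i$, and the capping contributes its $\omega$-area.

This proves the first two assertions. The third can now be checked on the constant capping.
\end{proof}

\begin{lemma}\label{lem:weight}
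Along a solution $u$ of (\ref{eq:FE}) for $(H,J)$ the weight is non-increasing, and a plane ends at a non-positive weight. Suppose that the weight is constant, or respectively that the plane ends at weight zero, and that some loop $u(s,\cdot)$ lies in $U_{r_1}$. Then $u$ lies in $U_{r_1}$.
\end{lemma}
\begin{proof}
Put $\chi\equiv1$ in the case of a cylinder, and define the weight of $u(s,\cdot)$ using $\chi(s)\widetilde H$. For a plane it tends to $0$ as $s\to-\infty$. By (\ref{eq:FE}), its derivative in $s$ is
\[
-\int_0^1\tom(\partial_su,J\partial_su)\,dt+\chi'(s)\int_0^1\widetilde H(u)\,dt\ \le\ 0 .
\]
If this vanishes identically, then $\partial_su=0$ on the open set $u^{-1}(M\setminus U_{r_1})$. If that set contained a point $(s_0,t_0)$, then $u(\cdot,t_0)$ would be constant, and no loop $u(s,\cdot)$ would lie in $U_{r_1}$.
\end{proof}

The same argument applies in $\widehat U$, where $\tom=d(g\alpha)$. It shows that all cylinders and planes for $(H_U,J)$ lie in $U_{r_1}$. We call them \emph{local solutions} and regard them as solutions in $M$.

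\subsection{Solutions of small energy.}

\begin{lemma}\label{lem:confine}
The following holds for every pair $(H',J')$ that is sufficiently $C^\infty$-close to $(H^\flat,J)$. A solution of (\ref{eq:FE}) that consists of loops contractible in $M$, has energy at most $E$, and converges to an orbit in $U_{r_1}$ as $s\to+\infty$, lies in $U_{r_2}$.
\end{lemma}
\begin{proof}
Suppose that $u_k$ are counterexamples for pairs converging to $(H^\flat,J)$. Translate them so that $u_k(\{s\ge0\})\subset U_{r_2}$ and $u_k(0,\cdot)$ meets $\partial U_{r_2}$. A subsequence converges, up to bubbling, to a solution $v$ for $(H^\flat,J)$. It has energy at most $E$, and $v(\{s\ge0\})\subset U_{r_2}$.

\smallskip\noindent\underline{Step 1:} \emph{The loop $v(0,\cdot)$ meets $\partial U_{r_2}$.} Bubbling at a point with $s\ge0$ would produce a non-constant $J$-holomorphic sphere of area at most $E$ that meets $U$. As $\omega|_{\pi_2(U)}=0$, it would not lie in $U$. A component of its part outside of $U$ would then be an exterior curve, contradicting $\hbar(J)>E$. So the convergence is smooth near $\{s\ge0\}$. This proves the claim, and shows that the loops of $v$ are contractible in $M$.

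\smallskip\noindent\underline{Step 2:} \emph{The solution $v$ lies in $U$.} We first examine its negative end. Suppose that $v(s_j,\cdot)\not\subset U$ for some $s_j\to-\infty$. Since the energy is finite, $\sup_t|\partial_sv|\to0$ as $s\to-\infty$. Hence a subsequence of these loops converges to an orbit of $H^\flat$ that meets the closure of $M\setminus U$. This orbit is a point $p$, and $H^\flat$ is constant on a ball of radius $3\epsilon$ around $p$ for all small $\epsilon$. For $s\ll0$, the loops $v(s,\cdot)$ that come within $2\epsilon$ of $p$ have diameter much smaller than $\epsilon$.

If $v(s,0)$ reached the distance $2\epsilon$ from $p$ for some $s<s_j$, then a part of $v|_{\{s\le s_j\}}$ would be a $J$-holomorphic annulus passing at distance $\epsilon$ from $p$, with its boundary close to the distances $0$ and $2\epsilon$. By the monotonicity lemma, its area would be bounded from below independently of $j$. This is impossible for large $j$. So $v(s,\cdot)\to p$, and $v$ extends holomorphically over $s=-\infty$.

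Consequently $v^{-1}(M\setminus U)$ is relatively compact, either in the cylinder or in the plane obtained by adding the point $s=-\infty$. On this set $v$ is $J$-holomorphic, so each of its components is an exterior curve of area at most $E$. Therefore the set is empty.

\smallskip\noindent\underline{Step 3:} On $U$ we have $\tom=d(g\alpha)$, so up to a constant the weight of $v(s,\cdot)$ is
\[
\int_0^1\widetilde{H^\flat}(v(s,t))\,dt-\int v(s,\cdot)^*(g\alpha).
\]
Along suitable sequences $s\to\pm\infty$ the loops converge to orbits. At $+\infty$ the orbit is inner, and the expression tends to $0$. At $-\infty$ the orbit is inner or constant, and the limit is non-positive. Being non-increasing, the weight is constant. By Lemma~\ref{lem:weight}, $v$ lies in $U_{r_1}$, which contradicts Step 1.
\end{proof}

\subsection{Comparing the complexes.}
Choose $H$ as above, so that $(H,J)$ lies in the interior of the neighborhood given by Lemma~\ref{lem:confine}, and so that its orbits outside of $U_{r_0}$ are non-degenerate critical points. We call these orbits \emph{outer}.

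To define the Floer complex in $M$, we perturb $H$, $J$ and the equation for planes once more, to achieve regularity. The perturbation can be taken arbitrarily small, and such that the orbits and their actions do not change \cite{HS}. We keep the notation $(CF(H),\partial)$ and $e$, and the generators keep their weights.

A capping of a given orbit is determined by its weight. For $w\in\R$, let $C_w\subset C_U$ be spanned by the inner orbits that have a capping of weight $w$. These orbits make up a union of free homotopy classes in $U$, so $C_w$ is a direct summand of the filtered complex $C_U$. Let $\iota_w:C_w\to CF(H)$ attach the capping of weight $w$. By Lemma~\ref{lem:split} it raises levels by $w$. Let $\pi_w:CF(H)\to C_w$ keep the inner terms of weight $w$ and forget their cappings.

\begin{prop}\label{pro:compare}
If the last perturbation is small enough, then:
\begin{enumerate}
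\item The differential $\partial$ does not increase weights, and all terms of $e$ have non-positive weight.
\item $\pi_0e=e_U$.
\item For every $z\in CF(H)$ and $w\in\R$,
\begin{equation}\label{eq:almost}
\ell(\pi_w\partial z-\partial_U\pi_wz)\le\ell(z)-E-w .
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Consider the perturbed cylinders whose output weight is at least their input weight, and the perturbed planes with non-negative output weight. By Lemma~\ref{lem:split}, action and weight differ by a bounded amount, so these solutions have uniformly bounded energy.

As the perturbation tends to zero, any sequence of them has a subsequence that converges to a broken solution for $(H,J)$, possibly with sphere bubbles, in the same relative homology class. By Lemma~\ref{lem:weight}, no piece increases the weight. By Lemma~\ref{lem:split}, a non-constant sphere decreases it. So there are no bubbles, and every piece preserves the weight. This proves the first assertion.

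If the output is inner, we apply Lemma~\ref{lem:weight} to the pieces, starting from the last one, and find that all of them are local. Conversely, local solutions preserve the weight, and they are regular. So rigid solutions do not break in the limit, and by the implicit function theorem they correspond bijectively to rigid local solutions. This proves the second assertion. It also shows that $\pi_w\partial\hat x=\partial_U\pi_w\hat x$ for every generator $\hat x$ of weight $w$, inner or outer.

Now let $\hat x$ have weight different from $w$, so that $\pi_w\hat x=0$. Take a solution from $\hat x$ to an inner generator of weight $w$. It cannot lie in $U_{r_2}$, since then both of its ends would be inner, and would have equal weights by Stokes' theorem. By Lemma~\ref{lem:confine} its energy exceeds $E$. Hence $\ell(\pi_w\partial\hat x)\le\cA_H(\hat x)-E-w$, and (\ref{eq:almost}) follows.
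\end{proof}

\section{Locality of spectral invariants.}\label{sec:locality}
Suppose that $\gamma_U(F)<\hbar(M,U)$. Fix numbers
\[
\gamma_U(F)<b<E<\hbar(M,U),\qquad 0<2\epsilon<\min\{b-\gamma_U(F),\,E-b\},
\]
and set $c:=c_U(F)+\epsilon$. Note that $c\ge\epsilon$. We carry out the construction of Section~\ref{sec:barricade} with $\delta<\epsilon$ and $|H-F|<\epsilon$. By Lemma~\ref{lem:KS} we may assume that:
\begin{itemize}
\item the boundary depth of $C_U$ is less than $b$;
\item every cycle in $C_U$ is homologous to a cycle of level at most $c$;
\item every cycle homologous to $e_U$ has level at least $c-2\epsilon$.
\end{itemize}
The first two properties pass to the summands $C_w$.

\begin{lemma}\label{lem:descend}
The class $[M]$ is represented by a cycle $z\in CF(H)$ such that $\ell(z)\le c$ and $\pi_0z$ is a cycle homologous to $e_U$.
\end{lemma}
\begin{proof}
Call a cycle \emph{good} if it has the form $e-\partial v$, where all terms of $v$ have non-positive weight. By Proposition~\ref{pro:compare}, all terms of a good cycle $z$ have non-positive weight. The terms of $v$ of negative weight do not contribute to $\pi_0\partial v$, and we saw that $\pi_0\partial=\partial_U\pi_0$ on generators of weight zero. So $\pi_0z=e_U-\partial_U\pi_0v$. By Lemma~\ref{lem:split}, the outer terms of $z$ have action at most $\delta r_1<c$.

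Let $z$ be a good cycle of level $L>c$. We construct a good cycle of level at most $\max\{c,L-(E-b)\}$. Starting from $e$, finitely many such steps prove the lemma.

Let $W\subset(-\infty,0]$ be the finite set of weights of the terms of $z$ with action greater than $c$, and let $w\in W$. Since $\partial z=0$, inequality (\ref{eq:almost}) gives $\ell(\partial_U\pi_wz)\le L-E-w$. Hence there is $y_w\in C_w$ with
\[
\partial_Uy_w=\partial_U\pi_wz,\qquad\ell(y_w)\le L-E+b-w .
\]
The cycle $\pi_wz-y_w$ is homologous to a cycle $z_w$ of level at most $c$, and $c<L-w$. So there is $v_w\in C_w$ with
\[
\pi_wz-y_w-z_w=\partial_Uv_w,\qquad\ell(v_w)\le L-w+b .
\]
Set $v=\sum_{w\in W}\iota_wv_w$ and $z'=z-\partial v$. Then $z'$ is good and $\ell(v)\le L+b$.

Apply (\ref{eq:almost}) to $v$, for every weight. It shows that up to terms of action at most $L+b-E$, the inner part of $z'$ consists of $\sum_{w\in W}\iota_w(y_w+z_w)$ and of the inner terms of $z$ whose weight is not in $W$. The latter have action at most $c$. Moreover, $\ell(\iota_wy_w)\le L-E+b$ and $\ell(\iota_wz_w)\le c+w\le c$. The outer terms of $z'$ have action less than $c$, since $z'$ is good. This is the required bound.
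\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:descend} gives $c_M(F)\le c_U(F)+2\epsilon$. As $\epsilon$ is arbitrarily small, $c_M(F)\le c_U(F)$. The same holds for $\bar F$, which has the same spectral norm. Thus $\gamma_M(F)\le\gamma_U(F)$, and by Lemma~\ref{lem:KS},
\[
\beta(H)\le\gamma_M(H)\le\gamma_U(F)+2\epsilon<b .
\]

Let $z$ be the cycle from Lemma~\ref{lem:descend}, and suppose that $[M]$ has a representative $z'$ of level less than $c-2\epsilon$. Then $z-z'=\partial v$ with $\ell(v)\le c+b$. The cycle
\[
\pi_0z-\partial_U\pi_0v=\pi_0z'+(\pi_0\partial v-\partial_U\pi_0v)
\]
is homologous to $e_U$. By (\ref{eq:almost}), its level is at most $\max\{\ell(z'),c+b-E\}<c-2\epsilon$, a contradiction.

So $c_M(H)\ge c-2\epsilon$, and $c_M(F)\ge c_U(F)-2\epsilon$. Letting $\epsilon\to0$ gives $c_M(F)=c_U(F)$. Applying this to $\bar F$ as well gives the equality of the spectral norms.
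\end{proof}

\section{Estimating the threshold.}\label{sec:hbar}

\subsection{Exterior curves and neck stretching.}
Let $u$ be a proper holomorphic curve. Where $J$ is cylindrical, $\log r\circ u$ is subharmonic. For a regular value $\rho$, let the \emph{flux} $\phi(\rho)$ be the integral of $u^*\alpha$ over $\{r\circ u=\rho\}$, oriented as the boundary of $\{r\circ u\le\rho\}$. The flux is non-negative, because $\alpha\circ J$ is a positive multiple of $dr$. It is non-decreasing, because $u^*d\alpha\ge0$.

\begin{lemma}\label{lem:hbar}
We always have $\hbar(M,U)>0$. If $\omega|_{\pi_2(M)}=0$, and each component of $U$ is an incompressible Liouville domain or has an incompressible boundary, then $\hbar(M,U)=\infty$.
\end{lemma}
\begin{proof}
An exterior curve $u$ comes arbitrarily close to $\partial U$, and by the maximum principle it leaves the collar on which $J$ is cylindrical. So it crosses this collar, and the monotonicity lemma bounds its area from below.

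For the second claim, take a regular value $\rho>1$ close to $1$. The part of $u$ outside of $\Int U_\rho$ is a compact surface of genus zero and positive area, and its boundary circles are contractible in $M$. By assumption they bound disks in $U_\rho$ on which the Liouville form is defined. The total area of these disks is $\rho\,\phi(\rho)\ge0$. Gluing them in gives spheres of positive total area, a contradiction.
\end{proof}

Let $\widehat X=(M\setminus U)\cup(\partial U\times(0,1])$, and extend $J$ cylindrically. A \emph{punctured sphere} is a proper $J$-holomorphic map $u$ of finite Hofer energy from a sphere with $k\ge1$ punctures to $\widehat X$. We set
\[
\area(u)=\int_{u^{-1}(M\setminus U)}u^*\omega+\int_{\{r\circ u\le1\}}u^*d\alpha .
\]

\begin{prop}\label{pro:stretch}
For every $J$ that is cylindrical near $\partial U$, the number $\hbar(M,U)$ is at least the infimum of the areas of punctured spheres.
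\end{prop}
\begin{proof}
Suppose that $\hbar(M,U)<E$. We look for a punctured sphere of area at most $E$. Let $J$ be cylindrical for $r\le1+2\eta$.

Choose diffeomorphisms $f_m:[e^{-m},\infty)\to[1,\infty)$ that are linear near $e^{-m}$, namely $f_m(r)=e^mr$, and equal the identity for $r\ge1+1/m$. They identify $\widehat X\setminus\{r\le e^{-m}\}$ with $M\setminus U$. Under this identification $\omega$ becomes $d(f_m\alpha)$, and $J$ becomes a compatible structure that is cylindrical near $\partial U$. So there are proper, connected, non-compact $J$-holomorphic curves $u_m$ of genus zero in $\widehat X\setminus\{r\le e^{-m}\}$ with
\[
\int_{u_m^{-1}(M\setminus U_{1+1/m})}u_m^*\omega+\int_{\{r\circ u_m\le1+1/m\}}u_m^*d\alpha<E .
\]
The area of $u_m$ in $\{1+\eta\le r\le1+2\eta\}$ is at least $\int_{1+\eta}^{1+2\eta}\phi$. Hence $\phi\le E/\eta$ for $r\le1+\eta$. It follows that there is a constant $C$ with the following property:
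\begin{equation}\label{eq:slab}
\begin{gathered}
\text{over any interval of length $T$ in $\log r\le\log(1+\eta)$,}\\
\text{the area in the cylindrical metric is at most $C(T+1)$.}
\end{gathered}
\end{equation}

The compactness theorem of Fish and Hofer \cite{FH} states that proper curves in an exhausting sequence of regions, with bounded area and genus over each compact set, have a subsequence that Gromov converges over compact sets to a proper nodal curve. In our case the components of the limit have genus zero, satisfy (\ref{eq:slab}) and have area at most $E$.

For large $m$ the curve $u_m$ crosses any given level of the cylindrical end, so the non-constant components of the limit reach arbitrarily small values of $r$. By the maximum principle each of them meets the compact set $M\setminus\Int U$, so by properness there are finitely many. Thus one of them, $u:\Sigma\to\widehat X$, is non-compact.

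Each non-compact component of $\{r\circ u\le\rho\}$ crosses $\{\rho/2\le r\le\rho\}$. By the monotonicity lemma and (\ref{eq:slab}), their number is bounded independently of $\rho$. So $\Sigma$ has finitely many ends, and is conformally a sphere with finitely many points and disks removed.

Let $\psi$ be a cut-off function equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. The functions $\psi(T^{-1}\log r\circ u)$, extended by $1$, have compact support and tend to $1$ as $T\to\infty$. By (\ref{eq:slab}), their Dirichlet energy is $O(1/T)$. So $\Sigma$ is parabolic, and no disks are removed. Finally, the bound on the flux bounds the Hofer energy.
\end{proof}

\subsection{Convex domains and balls.}
Let $n\ge2$, and let $U$ be a disjoint union of embedded star-shaped domains with non-degenerate Reeb flows. We recall some standard facts \cite{We}.

A punctured sphere $u$ is asymptotic to Reeb orbits $\gamma_1,\dots,\gamma_k$, with periods $T_1,\dots,T_k$. Capping them in $U$ gives a spherical class $A$ with
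\begin{equation}\label{eq:area}
\omega(A)=\area(u)+\sum_iT_i>0 .
\end{equation}
Every punctured sphere covers a simple one. If $J$ is generic outside of a collar, then the simple ones have non-negative Fredholm index:
\begin{equation}\label{eq:index}
(n-3)(2-k)+2c_1(A)-\sum_{i=1}^k\CZ(\gamma_i)\ge0 .
\end{equation}

\begin{proof}[Proof of the ``if'' parts of Theorem~\ref{thm:class}]
The first item follows from Lemma~\ref{lem:hbar} and Theorem~\ref{thm:main}. So does the second when $n=1$, since then $M$ is not a sphere.

Let $n\ge2$, and let $F$ be supported in a disjoint union $U$ of convex domains. Shrinking $U$ slightly, we may assume that its components are strongly convex and have non-degenerate Reeb flows. Then $\CZ(\gamma)\ge n+1$ for all Reeb orbits \cite{HWZ}. For a simple punctured sphere, (\ref{eq:index}) gives
\[
2c_1(A)\ge k(2n-2)-2(n-3)\ge4 .
\]
Together with (\ref{eq:area}), this contradicts the assumption on $M$. So there are no punctured spheres, and $\hbar(M,U)=\infty$ by Proposition~\ref{pro:stretch}. Now apply Theorem~\ref{thm:main}.
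\end{proof}

\begin{proof}[Proof of the positive parts of Theorem~\ref{thm:balls}]
Let $F$ be supported in $B(a)$, so that $\gamma_{\R^{2n}}(F)<a$ by (\ref{eq:AAC}). By Theorem~\ref{thm:main}, it is enough to find a star-shaped $U\subset B(a)$ that contains the support and has $\hbar(M,U)\ge a$.

\smallskip\noindent(1) Take $U=B(a)$. Pull back the complex structure of $\CP^n$ by a $U(n)$-equivariant radial diffeomorphism, so that it becomes the Euclidean one near $U$. The result is compatible with $\omega$, and $\widehat X$ is $\CP^n$ with the center of the ball removed. A punctured sphere extends to a rational curve of degree $d\ge1$, with some multiplicity $m\le d$ at the center. Its area is $d-ma\ge1-a$. By Proposition~\ref{pro:stretch},
\begin{equation}\label{eq:hbarCP}
\hbar(\CP^n,B(a))\ge1-a ,
\end{equation}
and this is at least $a$ when $a\le\frac12$.

\smallskip\noindent(2) Take an irrational ellipsoid $U\subset B(a)$ containing the support. Order its Reeb orbits, including multiple covers, by period. The $j$-th one has index $n-1+2j$ and period at most $ja$. For a simple punctured sphere asymptotic to the orbits numbered $j_1,\dots,j_k$, inequality (\ref{eq:index}) reads
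\[
c_1(A)\ge1+\sum j_i+(k-1)(n-2).
\]
By (\ref{eq:area}), its area is at least $\kappa(1+\sum j_i)-a\sum j_i\ge\kappa\ge a$. Multiple covers have larger area, so Proposition~\ref{pro:stretch} applies.

\smallskip\noindent(3) Take $U=B(a)$, with $J$ Euclidean near $U$ and generic elsewhere. A punctured sphere extends to a $J$-holomorphic sphere through the center of the ball. By genericity, the underlying simple sphere has $c_1\ge2$. It can be perturbed to a symplectically immersed sphere with positive double points. By McDuff's theorem \cite{McD}, a closed symplectic four-manifold containing such a sphere with $c_1\geq 2$ is a blow-up of a rational or ruled surface. Hence there are no punctured spheres, and $\hbar(M,U)=\infty$.
\end{proof}

\section{Failure of locality.}\label{sec:failure}
On $\C^n$ we write $x_j=\pi|z_j|^2$ and $|x|=x_1+\dots+x_n$.

\subsection{Neighborhoods of symplectic spheres.}
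A neighborhood of a symplectic sphere is covered by two star-shaped charts, one around each pole. The idea is to use a Lagrangian torus that is large in the first chart and has a tiny factor in the second.

\begin{prop}\label{pro:sphere}
Suppose that $M$ contains an embedded symplectic sphere $S$. Then there is $m>0$ with the following property. For every small $\delta>0$ there are an embedded star-shaped domain $U\subset M$ and a Hamiltonian $F$ supported in $U$, such that
\[
c_{\R^{2n}}(F)=m,\qquad c_M(F)\le2\delta .
\]
If $c_1(S)\ge2$, then $U$ can be chosen convex.
\end{prop}
\begin{proof}
Let $\kappa=\omega(S)$ and $k=c_1(S)-2$. The normal bundle of $S$ is isomorphic to $\mathcal O(k)\oplus\C^{n-2}$. By the symplectic neighborhood theorem, for small $\epsilon$ with $|k|\epsilon<\kappa/2$, a neighborhood of $S$ is the toric manifold with moment image
\[
x_0:=\kappa-x_1-kx_2\ge0,\qquad x_1\ge0,\qquad0\le x_2,\dots,x_n<\epsilon .
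\]
(If $n=1$, omit $x_2,\dots,x_n$.) Its open subset $\{x_0>0\}$ is symplectomorphic to
\[
X=\{z\in\C^n:\ x_1+kx_2<\kappa,\ \ x_2,\dots,x_n<\epsilon\}.
\]
The subset $\{x_1>0\}$ is a second copy of $X$, with $x_0$ in the role of $x_1$.

The set $X$ is a sublevel set of a continuous homogeneous function that is positive away from the origin. So it is exhausted by star-shaped domains, and by convex ones if $k\ge0$.

Let $D\subset(0,\infty)^n$ be a closed ball centered at $(\kappa-k\epsilon/2,\epsilon/2,\dots,\epsilon/2)$, and let $V\cong T^n\times D$ be its preimage in $\C^n$. This is a Liouville domain with completion $T^*T^n$. Embed a large round ball containing $V$ into a flat torus $N$, and fix $0<m<\hbar(N,V)$, using Lemma~\ref{lem:hbar}.

Let $F=f(x_1,\dots,x_n)\ge0$ have maximum $m$ and support in
\[
\{0<x_0<\delta,\quad|x_j-\epsilon/2|<\delta\ \text{ for }j\ge2\}.
\]
For small $\delta$ this set lies in $X\cap V$. Let $U\subset X$ be a star-shaped domain, convex if $k\geq0$, that contains the support. We embed it into $M$ through the first chart.

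The non-constant periodic orbits of $\pm F$ are not contractible in $V$. By (\ref{eq:slow}), $c_V(F)=\gamma_V(F)=m$. Applying Theorem~\ref{thm:main} in $N$, once to the large ball and once to $V$, we get
\[
c_{\R^{2n}}(F)=c_N(F)=c_V(F)=m .
\]

In the second chart, the support projects into the disk of area $\delta$ in the $z_0$-plane. This disk is displaced inside the disk of area $\kappa/2$ by a compactly supported Hamiltonian of energy at most $2\delta$. Multiply this Hamiltonian by a cut-off function of $x_2,\dots,x_n$ that equals $1$ near the support of $F$. Since $x_2,\dots,x_n$ are preserved by the resulting flow, it displaces the support in $M$. The energy-capacity inequality gives $c_M(F)\le2\delta$.
\end{proof}

\begin{proof}[Proof of the ``only if'' parts of Theorem~\ref{thm:class}]
If $n=1$ and $\omega|_{\pi_2(M)}\ne0$, apply Proposition~\ref{pro:sphere} to $S=M$.

Let $n\ge3$, and let $A\in\pi_2(M)$ have positive area. A generic representative of $A$ is an embedding. Give $S^2$ an area form of total area $\omega(A)$. The differential of the embedding is homotopic, through injective bundle maps, to a symplectic one. Indeed, the space of symplectic linear maps $\R^2\to\R^{2n}$ and the space of injective ones are both $2$-connected. Under these conditions, Gromov's $h$-principle in codimension at least four \cite[Theorem 12.1.1]{EM} yields an isotopy to a symplectic embedding.

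So $A$ is represented by an embedded symplectic sphere, and Proposition~\ref{pro:sphere} proves the first item. If also $c_1(A)>0$, we apply it to the class $2A$ and obtain the second.
\end{proof}

\subsection{Balls in projective space.}\label{subsec:CPn}
For $\rho,\eta>0$, let $h\ge0$ be a function supported in $(\rho,\rho+\eta)$ whose only critical values are $0$ and $\max h=\rho$. Set
\[
G_\rho=x_1\,q(|x|),\qquad q(s)=h(s)/s\in[0,1).
\]

\begin{lemma}\label{lem:G}
We have $c_{\R^{2n}}(G_\rho)=\rho$ and $c_{\R^{2n}}(-G_\rho)=0$.
\end{lemma}
\begin{proof}
The second equality holds because $-G_\rho\le0$ and $c_{\R^{2n}}\ge0$. The time-one map of $G_\rho$ is not the identity, so $0<c_{\R^{2n}}(G_\rho)\le\max G_\rho=\rho$. It remains to check that no orbit has action in $(0,\rho)$.

For a Hamiltonian $f(x_1,\dots,x_n)$, a point is $1$-periodic exactly when $\partial_jf\in\Z$ for all $j$ with $x_j>0$. Its action is then $f-\sum x_j\partial_jf$. Take $f=G_\rho$.
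\begin{itemize}
\item If $x_1=0$, the action is $0$.
\item If $x_1>0$ and $x_j>0$ for some $j\ge2$, then $q=\partial_1f-\partial_jf$ is an integer. So $q=0$, hence $q'=0$, and the action is $0$.
\item On the $z_1$-axis the action is $h-x_1h'$ with $h'\in\Z$. It is $0$ or $\rho$ if $h'=0$. Otherwise $x_1>\rho$, and the action is negative or greater than $\rho$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of the negative part of Theorem~\ref{thm:balls}]
The function $x_1$ extends to $\CP^n$, where it generates a circle action with an isolated maximum of value $1$. The Seidel element of this action is the point class, up to a Novikov factor \cite{Se,MS}. So for every autonomous $K$ that Poisson commutes with $x_1$,
\[
c_{\CP^n}(x_1-K)=1+c_{\CP^n}(-K;[pt])=1-c_{\CP^n}(K).
\]
The second equality is Poincar\'e duality on $\CP^n$ \cite{EP}. The constant is $c_{\CP^n}(x_1)$, and it equals $1$: for $0<\sigma<1$, the number $c_{\CP^n}(\sigma x_1)$ lies in $\Z\cup(\sigma+\Z)$, depends continuously on $\sigma$, and equals $\sigma$ for small $\sigma$.

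Let $a>\frac12$. Choose $\frac12<\rho_1<\rho_2<a$, and $\eta$ so small that $G_{\rho_1}$ and $G_{\rho_2}$ have disjoint supports in $B(a)$. Then $G_{\rho_2}\le x_1-G_{\rho_1}$, and therefore
\[
c_{\CP^n}(G_{\rho_1})+c_{\CP^n}(G_{\rho_2})\le1 .
\]
So $c_{\CP^n}(F)\le\frac12$ for one of the two Hamiltonians $F=G_{\rho_i}$. Since $F\ge0$, also $\gamma_{\CP^n}(F)\le\frac12$. On the other hand, $c_{\R^{2n}}(F)=\gamma_{\R^{2n}}(F)=\rho_i>\frac12$ by Lemma~\ref{lem:G}.
\end{proof}

By (\ref{eq:hbarCP}), this Hamiltonian satisfies $\gamma_{\R^{2n}}(F)<\frac a{1-a}\,\hbar(\CP^n,B(a))$. Letting $a\to\frac12$ shows that the threshold in Theorem~\ref{thm:main} is sharp.

\begin{exam}[The contact type condition is needed]\label{exa:contact}
Let $n\ge2$. Take $G_{\rho_1}$ and $G_{\rho_2}$ supported in disjoint shells in $B(1)$, with $\rho_1,\rho_2>\frac34$. Both vanish on $\{z_1=0\}$. After a uniformly small change we get non-negative Hamiltonians $G_1,G_2$ that vanish near this hyperplane and still have $c_{\R^{2n}}(G_i)>\frac34$.

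Remove from each shell a thin cone around a ray in $\{z_1=0\}$, and round the corners. We obtain disjoint domains $V_1,V_2$, each diffeomorphic to a ball, with $G_i$ supported in $V_i$. Their boundaries are simply connected, hence incompressible under any embedding.

Let $F=G_1-G_2$, and embed $V_1\sqcup V_2$ into a large flat torus $N$ in two ways. The first embedding is the restriction of an embedding of $B(1)$. By Theorem~\ref{thm:main} and (\ref{eq:AAC}), it gives $\gamma_N(F)\le1$. The second places $V_1$ and $V_2$ in two disjoint copies of $B(1)$. Theorem~\ref{thm:main}, applied to the union of these balls, gives
\[
\gamma_N(F)=c_{\R^{2n}}(G_1)+c_{\R^{2n}}(G_2)>\tfrac32 .
\]
So the spectral invariant of $F$ or of $-F$ depends on the embedding.
\end{exam}

\end{document}
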